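\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tK}{\widetilde K}
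\newcommand{\tLam}{\widetilde\Lambda}
\newcommand{\trho}{\widetilde\rho}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title[Jacobians and the crystalline Torelli theorem]{Jacobians and the Crystalline Torelli Theorem for Twisted Supersingular K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bragg--Lieblich Torelli theorem for twisted supersingular K3 surfaces, and with it of Ogus's Torelli theorem, in every odd characteristic. A supersingular K3 surface of Artin invariant at least $2$ is a twist of a Jacobian elliptic surface whose Artin invariant is one less. We compute the period of the twist from the translation invariance of connections on an elliptic curve, and conclude by induction that the period morphism is bijective. The proof uses neither degenerations nor moduli spaces of sheaves.
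\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 3$. We call a K3 surface over $k$ \emph{supersingular} when its Picard number is $22$. Artin \cite{Ar} showed that its Picard lattice then has discriminant $-p^{2\sigma}$ with $1\leq\sigma\leq10$, and $\sigma$ is known as the \emph{Artin invariant}. Ogus \cite{O1,O2} attached to such a surface a period, which records the $k$-linear relations among its Chern classes in de Rham cohomology. Together with the ample cone, this defines a morphism $\rho^a$ from the moduli space $S_\Lambda$ of surfaces marked by a lattice $\Lambda$ to a period space $P_\Lambda$. Bragg and Lieblich \cite{BL} extended the construction to the moduli space $\sS^o_\Lambda$ of marked surfaces carrying a transcendental class in $\rH^2(X,\mu_p)$. The definitions are recalled in Section \ref{sec:periods}. Our purpose is to give a simpler proof of their Torelli theorem \cite[\S5.1]{BL}.

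\begin{Theorem}\label{thm:main}
For every $p\geq3$ and every supersingular K3 lattice $\Lambda$, the period morphisms
\[
\rho^a\colon S_\Lambda\to P_\Lambda\qquad\text{and}\qquad\trho^{\,a}\colon\sS^o_\Lambda\to\sP_{\tLam}
\]
are isomorphisms.
\end{Theorem}

We know of two earlier proofs of the assertion about $\rho^a$. Both start from Ogus's results that $\rho^a$ is \'etale and that the theorem holds for Kummer surfaces. Ogus \cite{O2} continues with the theorem of Rudakov, Zink and Shafarevich on potentially good reduction \cite{RZS}, which requires $p\geq5$. Bragg and Lieblich reach $p=3$ by lifting chains of twistor lines from the period space to the moduli space. This takes moduli spaces of twisted sheaves, their nonemptiness (obtained from characteristic zero), the action of Fourier--Mukai equivalences on twisted crystals, and elementary modifications of families.

We start from the same results of Ogus and argue with one surface at a time. If $\sigma\geq2$, the surface $X$ has an elliptic fibration whose multisections all have degree divisible by $p$. It can be recovered from its Jacobian $J$, of Artin invariant $\sigma-1$, and a $p$-covering in the sense of classical descent. By linear algebra, its period $\tK$ can likewise be recovered from a smaller period $K$ and a vector $b$. We show that the two descriptions match.

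\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
\textbf{Surfaces}&\textbf{Periods}\\ \hline
Elliptic fibration of index $p$ on $X$&Isotropic vector $e$\\
Jacobian $J$&Image $K$ of $\tK\cap e^\perp$ modulo $e$\\
$p$-covering of $J$&Vector $b$ modulo $K$
\end{tabular}
\end{center}

\noindent Existence and uniqueness of a surface with given period then pass from $\sigma-1$ to $\sigma$, and a bijective \'etale morphism is an isomorphism. The main step is Proposition \ref{prop:relations}. A linear relation among Chern classes is witnessed by a connection on a formal linear combination of line bundles. In fiber degree zero such connections are invariant under translation, up to forms from the base, so they survive the regluing that turns $J$ into $X$.

Several of the ingredients are not new. The link between the Brauer group and families of supersingular torsors was seen by Artin \cite[p.~552]{Ar}. Liedtke \cite{Lie} used such torsors to raise the Artin invariant, and compared them with maps between period domains, taking Ogus's theorem as known. Bragg and Lieblich recover them as Artin--Tate twistor families \cite[\S4.3]{BL}, and Zou \cite{Zou} has recently applied those families, with suitably prescribed frame lattices, to unirationality. Lemma \ref{lem:horizontal}, Lemma \ref{lem:linear} and Proposition \ref{prop:cartesian} are statements from \cite{BL}, which we prove here, and the proof of surjectivity in \cite{BL} is also an induction on $\sigma$. The sheaf $Q^\natural$ below is modeled on the description of the universal vector extension in \cite{MM}. What we add is the direct computation of the period of a twist, the induction based on it, and a short treatment of flat cohomology.

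\subsection{Outline of the paper}

Section \ref{sec:cohomology} compares the flat cohomology of $\mu_p$ with de Rham cohomology. The standard device of passing to semiperfect covers replaces the representability theorems of \cite{BL,BO}. In Section \ref{sec:periods} we state the results of Ogus that we use (Theorem \ref{thm:ogus}) and show that $\trho^{\,a}$ is a base change of $\rho^a$. Section \ref{sec:twists} studies twists of elliptic K3 surfaces. The induction is carried out in Section \ref{sec:applications}, which ends with the consequence for good reduction.

\begin{Remark}
The proof that $\rho^a$ is an isomorphism does not use Sections \ref{sec:flat} and \ref{sec:twisted}. Cohomology with coefficients in $\mu_p$ is taken in the fppf topology, and all other sheaf cohomology in the \'etale topology.
\end{Remark}

\section{Cohomology}\label{sec:cohomology}

\subsection{Logarithmic forms}

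Let $X$ be a relative K3 surface over a $k$-algebra $R$. Its absolute Frobenius is the relative Frobenius $X\to X'$ followed by the projection $w\colon X'\to X$, and we identify the \'etale sites of $X$ and $X'$. Let $Z$ be the sheaf of closed relative $1$-forms and let $\nu=\dlog\cO_X^\times\subset Z$. By \cite[0.2.1.18]{Il} there are exact sequences
\[
1\to\cO_{X'}^\times\to\cO_X^\times\to\nu\to0,\qquad
0\to\nu\to Z\xrightarrow{w^*-C}\Omega^1_{X'/R}\to0,
\]
where $C$ is the $R$-linear Cartier operator. A K3 surface has $\rH^0(\Omega^1)=\rH^1(\cO)=0$. Hence $\rH^0(X,\nu)=0$, there are inclusions
\[
\rH^1(X,\nu)\subset\rH^1(X,Z)\subset\rH^2_{\dR}(X/R),
\]
and the first group is the kernel of $w^*-C$ on the second. Write $c(L)\in\rH^1(X,\nu)$ for the Chern class of a line bundle and $\bar c(L)$ for its image in $\rH^1(\Omega^1)$. For $r_i\in R$ we obtain
\begin{equation}\label{eq:log}
\sum r_i\,c(L_i)\in\rH^1(X,\nu)\iff\sum(r_i^p-r_i)\,\bar c(w^*L_i)=0.
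\end{equation}

\subsection{Flat cohomology}\label{sec:flat}

Let $\pi\colon X\to S$ be a relative K3 surface over a smooth algebraic space over $k$. By the Kummer sequence and \cite[11.7]{Gr}, the cohomology of $\mu_p$ is the \'etale hypercohomology of $[\cO^\times\xrightarrow{p}\cO^\times]$, placed in degrees $0$ and $1$. Mapping this complex to $\nu[-1]$ gives a homomorphism of fppf sheaves
\[
\dlog\colon\rR^2\pi_*\mu_p\to\rH^2_{\dR}(X/S),
\]
whose target is a vector bundle.

\begin{Proposition}\label{prop:flat}
Let $\sV\subset\rH^2_{\dR}(X/S)$ be a closed subgroup, smooth of relative dimension $1$ over $S$, such that $\sV(R)\subset\rH^1(X_R,\nu)$ for every $\Spec R\to S$. Then $\sF=\dlog^{-1}(\sV)$ is an algebraic space, smooth of relative dimension $1$ over $S$, and $\sF\to\sV$ is finite flat of degree $p$.
\end{Proposition}

\begin{proof}
We may assume that $S=\Spec A$ and that $\rH^2(X,\cO_X)$ is free. For a nilpotent $A$-algebra $\mathfrak n$ put $\Phi^i(\mathfrak n)=\rH^i(X,1+\mathfrak n\otimes\cO_X)$. This equals $\rH^i(X,\cO_X)\otimes\mathfrak n$ when $\mathfrak n^2=0$. By d\'evissage $\Phi^1=\Phi^3=0$, so $\Phi^2$ is exact. It is therefore a one-dimensional formal Lie group, the formal Brauer group of Artin and Mazur \cite[\S II]{AM}. Let $\Gamma\cong\Spec A[t]/(t^p)$ be its Frobenius kernel.

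The Picard functor of $X/S$ is unramified with torsion-free fibers, so $\rR^1\pi_*\mu_p=0$. For every $A$-algebra $R$ we thus have an exact sequence
\begin{equation}\label{eq:leray}
\rH^2(R,\mu_p)\to\rH^2(X_R,\mu_p)\to(\rR^2\pi_*\mu_p)(R)\to\rH^3(R,\mu_p).
\end{equation}

Suppose that $R$ is semiperfect, meaning that its Frobenius is surjective. The kernel $I$ of the Frobenius is a filtered union of nilpotent ideals. On $\Spec R$ the Kummer complex reduces to $1+I\cO$, which is acyclic, so the outer terms of \eqref{eq:leray} vanish. The map $w$ is the closed immersion with ideal $I\cO_{X_R}$. On $X_R$ the Kummer complex therefore has cohomology sheaves $1+I\cO_{X_R}$ and $\nu$. As $\rH^0(X_R,\nu)=0$ and $\Phi^3=0$, this gives
\[
0\to\Gamma(R)\to\rH^2(X_R,\mu_p)\to\rH^1(X_R,\nu)\to0.
\]
So we have an exact sequence $0\to\Gamma(R)\to\sF(R)\to\sV(R)\to0$, natural in the semiperfect algebra $R$.

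For arbitrary $R$, repeatedly adjoining $p$th roots produces a semiperfect algebra $R_\infty$ that is a filtered colimit of finite free covers of $R$. The algebra $R_\infty\otimes_RR_\infty$ is semiperfect too. The sheaves $\Gamma$, $\sF$ and $\sV$ commute with filtered colimits, so they satisfy descent along $R\to R_\infty$. It follows that $0\to\Gamma\to\sF\to\sV\to0$ is an exact sequence of fppf sheaves. Thus $\sF$ is a $\Gamma$-torsor over $\sV$, and is representable and finite flat of degree $p$ over it.

In particular $\sF$ is flat and of finite presentation over $S$, with one-dimensional fibers. Apply \eqref{eq:leray} to $k$ and $k[\varepsilon]$. It shows that the Lie algebra of the fiber over $s\in S(k)$ embeds in
\[
\rH^2\bigl(X_s,[\cO\xrightarrow{0}\cO]\bigr)=\rH^2(X_s,\cO)\cong k.
\]
Hence the fibers are smooth.
\end{proof}

\begin{Lemma}\label{lem:horizontal}
If $\alpha$ is a section of $\rR^2\pi_*\mu_p$ over $S$, then $\dlog\alpha$ is horizontal for the Gauss--Manin connection. In particular, Chern classes are horizontal.
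\end{Lemma}

\begin{proof}
The Kummer complex shows that classes in $\rH^3(R,\mu_p)$ vanish \'etale locally. By \eqref{eq:leray} we may therefore assume that $\alpha\in\rH^2(X,\mu_p)$. Taking logarithmic derivatives over $k$ instead of $S$ lifts $\dlog\alpha$ to $\rH^2_{\dR}(X/k)$. The connection is a differential in a spectral sequence converging to $\rH^*_{\dR}(X/k)$ \cite{KO}, so it kills every class that lifts.
\end{proof}

\section{Periods}\label{sec:periods}

\subsection{Characteristic subspaces}

Let $V$ be a nondegenerate quadratic space of dimension $2\sigma$ over $\bF_p$ which is \emph{non-neutral}, that is, has no totally isotropic subspace of dimension $\sigma$. On a $k$-scheme with absolute Frobenius $F$, let $\varphi(v\otimes r)=v\otimes r^p$ on $V\otimes\cO$. For a subbundle $K$, we identify $F^*K$ with the span of $\varphi(K)$. A \emph{characteristic subspace} is a totally isotropic subbundle $K$ of rank $\sigma$ for which $K+F^*K$ is a subbundle of rank $\sigma+1$. These are parametrized by a smooth projective $k$-scheme $M_V$ \cite[\S4]{O1}. A point $K\in M_V(k)$ is \emph{strict} if $K\cap V=0$. Since $V$ is non-neutral, no totally isotropic subspace of $V\otimes k$ of dimension $\sigma$ is fixed by $\varphi$.

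Define a group scheme over $M_V$ by
\[
\sU_V=\ker\Bigl(1-\varphi\colon(V\otimes\cO)/K\to(V\otimes\cO)/(K+F^*K)\Bigr).
\]
The relative differential of $1-\varphi$ is the natural projection, so $\sU_V$ is smooth of relative dimension $1$. Let $\tV$ be the orthogonal sum of $V$ and a plane with basis $e,f$, where $e^2=f^2=0$ and $e.f=-1$. Let $M_{\tV}^{\langle e\rangle}\subset M_{\tV}$ be the open locus where $e\notin\tK$. For a point $(K,b)$ of $\sU_V$ put
\[
K(b)=\Bigl\langle\,x+(x.b)e\ \ (x\in K),\quad f+b+\tfrac12b^2e\,\Bigr\rangle.
\]

\begin{Lemma}\label{lem:linear}
The rule $(K,b)\mapsto K(b)$ is an isomorphism $\sU_V\to M_{\tV}^{\langle e\rangle}$. On $k$-points it has the following properties.
\begin{enumerate}
\item $K(b)$ is the unique characteristic subspace $\tK$ with
\[
\tK+ke=\{\,y+\mu f+\lambda e\mid y\in V\otimes k,\ \lambda,\mu\in k,\ y-\mu b\in K\,\}.
\]
\item If $K(b)$ is strict, then so is $K$.
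\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\tK\subset\tV\otimes\cO$ be a totally isotropic subbundle of rank $\sigma+1$, no fiber of which contains $e$. Since $\tK=\tK^\perp$, pairing with $e$ maps $\tK$ onto $\cO$. So $\tK\cap e^\perp$ projects isomorphically to a totally isotropic subbundle $K\subset V\otimes\cO$ of rank $\sigma$, and locally $\tK$ contains a vector $f+b+\lambda e$. Isotropy forces $\tK=K(b)$. Thus such subbundles $\tK$ correspond functorially to pairs $(K,b\bmod K)$. As $\sU_V$ and $M_{\tV}^{\langle e\rangle}$ are reduced, it remains to compare their $k$-points.

Projection to $V\otimes k$ identifies $\tK\cap\varphi\tK\cap e^\perp$ with
\[
\{x\in K\cap\varphi K\mid x.(b-\varphi b)=0\}.
\]
If $\tK$ is characteristic, this space has dimension at least $\sigma-1$. Then $K$ is characteristic and $b-\varphi b\in(K\cap\varphi K)^\perp=K+\varphi K$. Conversely, assume these two conditions, so that the space has dimension $\sigma-1$. The cosets $b+K$ and $\varphi b+\varphi K$ share an element $b'$, and $f+b'+\frac12b'^2e$ lies in $\tK\cap\varphi\tK$. So this intersection has dimension $\sigma$ and $\tK$ is characteristic.

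Clearly $K(b)$ satisfies the equation in (1). Any $\tK$ that satisfies it omits $e$, by dimension, and the right side determines $K$ and $b\bmod K$. For (2), let $x\in K\cap V$. Then $x.b=x.\varphi b=(x.b)^p$, so $x+(x.b)e\in K(b)\cap\tV$ and $x=0$.
\end{proof}

\subsection{The period morphism}

A \emph{supersingular K3 lattice} of Artin invariant $\sigma$ is an even lattice $\Lambda$ of signature $(1,21)$ with $\Lambda^*/\Lambda\cong(\bZ/p)^{2\sigma}$. One exists exactly when $1\leq\sigma\leq10$, and it is unique up to isometry \cite[\S1]{RS}. The radical of $\Lambda/p\Lambda$ is $\Lambda_0=p\Lambda^*/p\Lambda$. With the form $p^{-1}(x.y)$ it is a non-neutral quadratic space of dimension $2\sigma$ \cite[\S3]{O1}. We write $U$ and $U(p)$ for the lattices with isotropic basis $e,f$ and $e.f=-1$ and $e.f=-p$ respectively.

A \emph{root} is a vector of square $-2$. A \emph{chamber} is a connected component of the set of vectors of positive square in $\Lambda\otimes\mathbf R$ that are orthogonal to no root. Let $\pm W_\Lambda$ be the group generated by $-1$ and the reflections in roots. It acts on $\Lambda_0$ by $\pm1$, so it fixes every characteristic subspace.

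For a characteristic subspace $K$ over a field, let $I=K\cap\Lambda_0$ and
\[
\Lambda(K)=\{x\in\Lambda^*\mid px\bmod p\Lambda\in I\}.
\]
This is a supersingular K3 lattice with $\Lambda(K)_0=I^\perp/I$. The functor $P_\Lambda$ classifies characteristic subspaces $K\subset\Lambda_0\otimes\cO$ together with a chamber of $\Lambda(K_s)$ at each point $s$ of the base, where the chambers shrink under specialization. The functor $S_\Lambda$ classifies families of K3 surfaces with a \emph{marking}, that is, an isometric embedding of $\Lambda$ in the relative Picard group. A marking induces linear maps $c$ and $\bar c$ on $\Lambda\otimes\cO$.

\begin{Theorem}[Ogus]\label{thm:ogus}
Let $p\geq3$.
\begin{enumerate}
\item $S_\Lambda$ is a smooth algebraic space, $P_\Lambda$ is representable and locally of finite type over $k$, and the period morphism $\rho^a\colon S_\Lambda\to P_\Lambda$ is \'etale.
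\item The image $(K,C)$ of a marked surface $X$ over $k$ is described as follows. We have $\ker c=\varphi K$ and $\ker\bar c=K+\varphi K$. The marking extends to an isomorphism $\Lambda(K)\cong\Pic(X)$, and $C$ is the ample cone.
\item The group $\pm W_\Lambda$ acts transitively on the chambers of $\Lambda$.
\item If $\Lambda$ has Artin invariant $1$, then $\rho^a$ is bijective on $k$-points.
\end{enumerate}
\end{Theorem}

For (1)--(3) see \cite[\S\S3--5]{O1} and \cite[\S\S1--3]{O2}. Part (4) is contained in Step 4 of the proof of \cite[Theorem III$'$]{O2}, and comes from the study of Kummer surfaces in \cite[\S7]{O1}. These statements do not depend on good reduction, which is the source of the restriction $p\geq5$ in \cite{O2}. All of them are also inputs to the proof in \cite{BL}.

\begin{Lemma}\label{lem:log}
Let $X$ be a marked family over $R$ with period $K$. Then $c$ identifies $(\Lambda_0\otimes R)/F^*K$ with a subbundle of $\rH^2_{\dR}(X/R)$. For $\beta\in\Lambda_0\otimes R$, we have $c(\beta)\in\rH^1(X,\nu)$ if and only if $\beta-\varphi\beta\in F^*K+F^{*2}K$.
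\end{Lemma}

\begin{proof}
The space $S_\Lambda$ is reduced. By Theorem \ref{thm:ogus}(2), the maps $c$ and $\bar c$ of the universal family therefore kill $F^*K$ and $K+F^*K$ respectively, and embed the quotients as subbundles. This persists under any base change. In particular the kernel of $\bar c$ on $X'$ is $F^*K+F^{*2}K$, and \eqref{eq:log} applies.
\end{proof}

\subsection{The twisted period morphism}\label{sec:twisted}

Let $\pi\colon X\to S_\Lambda$ be the universal family. As in \cite[\S\S3.3, 3.5]{BL}, the sheaf $\sS^o_\Lambda\subset\rR^2\pi_*\mu_p$ of \emph{transcendental} classes consists of those $\alpha$ with $\dlog\alpha\in c(\Lambda_0\otimes\cO)$. Put $\tLam=\Lambda\oplus U(p)$ and $V=\Lambda_0$, so that $p\tLam^*/p\tLam=\tV$. Using the projection $K(b)\mapsto K$, define
\[
\sP_{\tLam}=M_{\tV}^{\langle e\rangle}\times_{M_V}P_\Lambda.
\]

The \emph{twisted period} $\tK$ of a $k$-point $(X,\alpha)$ of $\sS^o_\Lambda$ is defined as follows. Let $W$ be the ring of Witt vectors of $k$, let $H=\rH^2_{\mathrm{cris}}(X/W)$, and lift $\dlog\alpha$ to $a\in H$. The twisted Mukai crystal is $\widetilde H=\exp(a/p)(W\oplus H\oplus W)$. We embed $\tLam$ in it by the marking and by $e=(0,0,1)$, $f=(p,0,0)$. Then $\varphi\tK$ is the image of $p\widetilde H$ in $\tV\otimes k$. The morphism $\trho^{\,a}$ sends $(X,\alpha)$ to $(\tK,\rho^a(X))$. We will see that $\sS^o_\Lambda$ is reduced, so its component $\trho\colon\sS^o_\Lambda\to M_{\tV}$ is determined by these values on $k$-points.

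\begin{Proposition}\label{prop:cartesian}
The sheaf $\sS^o_\Lambda$ is a smooth algebraic space, and the twisted period defines an isomorphism $\sS^o_\Lambda\to M_{\tV}^{\langle e\rangle}\times_{M_V}S_\Lambda$. Thus $\trho^{\,a}$ is a base change of $\rho^a$.
\end{Proposition}

\begin{proof}
Let $\sU$ be the pullback of $\sU_V$ to $S_\Lambda$ and let $\sU^{(p)}$ be its Frobenius twist. By Lemma \ref{lem:log}, $c$ embeds $\sU^{(p)}$ in $\rH^2_{\dR}(X/S_\Lambda)$, and $\sS^o_\Lambda=\dlog^{-1}(\sU^{(p)})$. By Proposition \ref{prop:flat}, $\sS^o_\Lambda$ is smooth and $\dlog\colon\sS^o_\Lambda\to\sU^{(p)}$ is finite flat of degree $p$.

Apply Lemma \ref{lem:horizontal} over the base $\sS^o_\Lambda$. Since Chern classes are horizontal, the Gauss--Manin connection restricts to the canonical connection on $F^*((V\otimes\cO)/K)$. The image under $\dlog$ of the universal class is a horizontal section of this bundle. By Cartier descent it equals $\varphi b$ for a unique section $b$ of $(V\otimes\cO)/K$. As $F$ is faithfully flat, $b$ is a section of $\sU$. So $\dlog$ factors as
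\[
\sS^o_\Lambda\xrightarrow{\ b\ }\sU\xrightarrow{\ \varphi\ }\sU^{(p)}.
\]
The second map is the relative Frobenius, a finite flat homeomorphism of degree $p$. Hence $b$ is a finite surjection of degree $1$ between smooth spaces of the same dimension, and so an isomorphism.

By Lemma \ref{lem:linear}, it remains to check that the twisted period of a $k$-point is $K(b)$. Choose $a\in p\Lambda^*\otimes W$ lifting $\varphi b$. Then $p\widetilde H$ is spanned by
\[
f+a+\frac{a^2}{2p}\,e,\qquad x+\frac{x.a}{p}\,e\quad(x\in pH),\qquad pe.
\]
The image of $pH$ in $V\otimes k$ is $\ker c=\varphi K$. So the image of $p\widetilde H$ is $\varphi(K(b))$.
\end{proof}

\section{Twists of Elliptic K3 Surfaces}\label{sec:twists}

\subsection{Torsors}

Let $g\colon X\to B=\mathbf P^1$ be an elliptic K3 surface over $k$. Its generic fiber is smooth, but it need not have a section. We write $E$ for the fiber class of any such fibration. There are no multiple fibers, and each fiber has a component of multiplicity one \cite[Ch.~11]{Hu}. On the small \'etale site of $B$ we have sheaves
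\[
G_X\subset Q_X\subset\cP_X=\rR^1g_*\bG_m.
\]
Here $Q_X$ consists of the classes of degree zero on the generic fiber, and $G_X$ of the classes of degree zero on every component of every fiber. Both inclusions have torsion-free cokernel. Any collection of degrees on the components of a fiber is realized \'etale locally on $B$, by combining germs of curves transverse to the components. By \cite[\S\S3--4]{Gr},
\begin{equation}\label{eq:brauer}
\rR^2g_*\bG_m=0,\qquad\rH^0(B,\cP_X)=\Pic(X)/\bZ E,\qquad\rH^1(B,\cP_X)=\Br(X).
\end{equation}
In particular $\rH^0(B,Q_X)$ is the lattice $E^\perp/E$.

Let $J\to B$ be a relatively minimal elliptic surface with a section $o$. The map $t\mapsto[t]-[o]$ identifies the identity component of the N\'eron model with $G=G_J$ \cite[9.5/4]{BLR}. It acts on $J$ by translations, preserving each fiber component \cite[\S10.2]{Liu}. For a $G$-torsor $T$ let $J^T=T\times^GJ$. This is a smooth proper algebraic space of dimension two, hence a projective surface. A local section $x$ of $T$ gives a local isomorphism $J\cong J^T$ over $B$, which we call a \emph{chart}. We identify $x$ with the image of $o$ under its chart.

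\begin{Lemma}\label{lem:twist}
Let $X=J^T$. Then $X$ is a K3 surface if and only if $J$ is. In that case the charts canonically identify the fiber components, the sheaves $G$ and $Q$, and the lattices $E^\perp/E$ of $X$ and $J$.

Conversely, let $X$ be an elliptic K3 surface with Jacobian $J$, and choose a component of multiplicity one in each fiber. The sheaf $T$ of sections meeting the chosen components is a $G$-torsor, and $X=J^T$.
\end{Lemma}

\begin{proof}
Translations fix invariant differentials, so $g_*\omega_{X/B}\cong g_*\omega_{J/B}$. By the canonical bundle formula, either surface is K3 exactly when this line bundle has degree $2$.

Let $\tau$ be a translation by a local section of $G$, and let $L$ be a local section of $Q_J$. Then $\tau^*L-L$ is trivial on the generic fiber and has degree zero on each fiber component. By Zariski's lemma it is a sum of fibers. So $G$ acts trivially on $Q_J$, and the identifications given by different charts agree.

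We check that the resulting bijection of lattices is an isometry. Corresponding line bundles $L$ on $J$ and $L'$ on $X$ are isomorphic \'etale locally on $B$. If they are trivial on the generic fibers, they are given modulo $E$ by corresponding vertical divisors, and $L^2=L'^2$. Otherwise $g_*L=0$ and $\chi(L)=-\operatorname{length}\rR^1g_*L$. This length is computed \'etale locally, so $\chi(L)=\chi(L')$, and $L^2=L'^2$ by Riemann--Roch.

For the converse, $T$ has sections \'etale locally. Each one identifies the generic fibers of $X$ and $J$, and hence their minimal regular models. Two of these identifications differ by translation by a section that meets the same components as $o$, that is, by a section of $G$.
\end{proof}

\subsection{Coverings}

\begin{Definition}
A \emph{$p$-covering}, or simply a \emph{covering}, of an abelian sheaf $A$ on $B$ is an $A$-torsor $T$ with a map $s\colon T\to A$ such that $s(x+t)=s(x)+pt$.
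\end{Definition}

Isomorphism classes of coverings form a group. If $A\subset A'$, a covering of $A$ induces one of $A'$. When $A'/A$ is torsion free, the original covering is recovered from the induced one as $s^{-1}(A)$. We therefore regard coverings of $G_X$ as coverings of $Q_X$, and these as coverings of $\cP_X$.

On a K3 surface over $k$, the sequence $1\to\cO^\times\xrightarrow{p}\cO^\times\to\nu\to0$ is exact. A line bundle $L$ induces a $\nu$-torsor $\overline L$ of class $c(L)$, and $\overline{M^{p}}$ is canonically trivial for every line bundle $M$. Let $\alpha\in\rH^1(X,\nu)$ be the class of a torsor $\cN$. A \emph{lift} of $\cN$ is a line bundle $L$ with an isomorphism $\overline L\cong\cN$. The obstruction to the existence of a lift is the image of $\alpha$ in $\Br(X)$. By \eqref{eq:brauer}, lifts exist \'etale locally on $B$. The sheaf of their isomorphism classes is a $\cP_X$-torsor under $L\mapsto L\otimes M^p$, and it represents this Brauer class. Sending a lift to its underlying line bundle makes the torsor a covering of $\cP_X$, which we denote by $\xi(\alpha)$. The map $\xi$ is additive, and
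\begin{equation}\label{eq:xi}
\xi(c(L))=(\cP_X,\ t\mapsto L+pt).
\end{equation}
In particular $\xi(c(E))=0$.

\begin{Lemma}\label{lem:coverings}
Let $X$ be an elliptic K3 surface.
\begin{enumerate}
\item Every covering of $\cP_X$ is of the form $\xi(\alpha)$.
\item If $\alpha.c(\Theta)=0$ for each fiber component $\Theta$, then $\xi(\alpha)$ is a covering of $G_X$.
\item Suppose that $X=J^T$. Consider the classes $D\in\Pic(X)/\bZ E$ having degree $p$ on the fiber components met by the sections in $T$, and degree $0$ on the others. The formula $s(x)=p[x]-D$ puts them in bijection with the maps $s$ that make $(T,s)$ a covering of $G$. Moreover $\xi(-c(D))=(T,s)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The underlying torsor has a class in $\Br(X)[p]$, which is the image of $\rH^1(X,\nu)$. After subtracting some $\xi(\alpha)$ we may assume that the torsor is trivial. The covering then has the form \eqref{eq:xi}.

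(2) Restricting to the normalization of $\Theta$ shows that a local lift $L$ has degree congruent to $\alpha.c(\Theta)=0$ modulo $p$ on $\Theta$. So locally on $B$ some $L\otimes M^p$ lies in $G_X$. Hence $s^{-1}(G_X)$ is a $G_X$-torsor.

(3) We have $[x+t]=[x]+t$ in $\cP_X$. Given $s$, the class $p[x]-s(x)$ is therefore independent of $x$, and defines a global section $D$ of $\cP_X$ with the stated degrees. The construction is reversible. The last assertion is \eqref{eq:xi} for $L=-D$, with $T$ embedded in $\cP_X$ by $x\mapsto[x]$.
\end{proof}

\subsection{Linear relations}

\begin{Proposition}\label{prop:relations}
Let $X=J^T$ be a K3 surface. For $1\leq i\leq n$, let $\alpha_i\in\rH^1(J,\nu)$ and $\alpha_i'\in\rH^1(X,\nu)$ be such that $\xi(\alpha_i)$ and $\xi(\alpha'_i)$ are the same covering of $Q=Q_J=Q_X$. Then for all $\lambda_i\in k$,
\[
\sum\lambda_i\alpha_i\in k\,c(E)\text{ on }J\iff\sum\lambda_i\alpha'_i\in k\,c(E)\text{ on }X.
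\]
\end{Proposition}

\begin{proof}
Given $\nu$-torsors $\cN_i$, write $\sum\lambda_i\cN_i$ for the $Z$-torsor obtained from $\prod\cN_i$ through the map $(\omega_i)\mapsto\sum\lambda_i\omega_i$. One can think of a section of $\sum\lambda_i\overline L_i$ as a flat connection on the formal product $\bigotimes L_i^{\lambda_i}$.

Let $Y$ be $J$ or $X$. For $B'$ \'etale over $B$, consider tuples $(L_1,\dots,L_n,\nabla)$, where the $L_i$ are line bundles of fiber degree zero on $Y_{B'}$ and $\nabla$ is a section of $\sum\lambda_i\overline L_i$. Take these up to isomorphism, and up to adding to $\nabla$ a form pulled back from $B'$. Let $Q_Y^\natural$ be the associated sheaf on $B$, a group under tensor product. There are homomorphisms
\begin{equation}\label{eq:natural}
Q^n\xrightarrow{\ p^\natural\ }Q_Y^\natural\longrightarrow Q^n.
\end{equation}
The first sends $(M_i)$ to $(M_i^p)$ with its canonical section, and the second forgets $\nabla$. An automorphism of $L_i$ is a unit on $B'$, and so changes $\nabla$ by a form from $B'$. The fiber of the second map over $(L_i)$ is therefore $g_*(\sum\lambda_i\overline L_i)/\Omega^1_B$. The proposition follows from two claims.

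\smallskip
\noindent\emph{Claim 1. Let $\cN_i$ be $\nu$-torsors on $Y$ whose coverings are coverings $(T_i,s_i)$ of $Q$. The class of $\cZ=\sum\lambda_i\cN_i$ lies in $k\,c(E)$ if and only if $s=\prod s_i$ lifts to a map $s^\natural\colon\prod T_i\to Q_Y^\natural$ satisfying $s^\natural(x+t)=s^\natural(x)+p^\natural(t)$.}

The line $k\,c(E)$ is the image of $\rH^1(B,\Omega^1_B)$ in $\rH^1(Y,Z)$. So the first condition says that $\cZ$ is induced by an $\Omega_B^1$-torsor, or equivalently that $g_*\cZ/\Omega^1_B$ has a global section. A local section $x$ of $\prod T_i$ is a tuple of lifts $L_i$, and it identifies $\cZ$ with $\sum\lambda_i\overline L_i$. A section $\nabla$ of $g_*\cZ/\Omega^1_B$ thus defines an equivariant lift $s^\natural(x)=(L_1,\dots,L_n,\nabla)$. This is an isomorphism from $g_*\cZ/\Omega^1_B$ to the sheaf of equivariant lifts, because a choice of $x$ identifies both with the fiber of $Q_Y^\natural$ over $s(x)$. Taking global sections proves the claim.

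\smallskip
\noindent\emph{Claim 2. The charts identify the diagrams \eqref{eq:natural} for $J$ and $X$.}

We must show that $G$ acts trivially on $Q_J^\natural$. Let $\tau$ be a translation and $(L_1,\dots,L_n,\nabla)$ a tuple, both over $B'$. By Lemma \ref{lem:twist} we may assume, after localizing on $B'$, that there are isomorphisms $\tau^*L_i\cong L_i$. Then $\omega=\tau^*\nabla-\nabla$ is a $1$-form on $J_{B'}$, and we need it to come from $B'$.

Restrict the tuple to a smooth closed fiber $J_u$. For $z\in J_u$, translation $\tau_z$ preserves each $L_i|_{J_u}$ up to an isomorphism that is unique up to a scalar. So $\tau_z^*\nabla-\nabla$ is a well-defined element of $\rH^0(J_u,\Omega^1)$. By the seesaw theorem these isomorphisms can be chosen algebraically in $z$, locally on $J_u$. We obtain a morphism from the complete curve $J_u$ to the affine line $\rH^0(J_u,\Omega^1)$. It vanishes at the origin, hence everywhere.

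Thus $\omega$ restricts to zero on every smooth fiber. Over the open subset of $B'$ where $g$ is smooth, it is then a section of $g^*\Omega^1_{B'}$, and so equals $g^*o^*\omega$. By density $\omega=g^*o^*\omega$ on all of $J_{B'}$.
\end{proof}

\begin{Corollary}\label{cor:relations}
Let $J$ be a Jacobian elliptic K3 surface, and let $\alpha\in\rH^1(J,\nu)$ be such that $\xi(\alpha)=(T,s)$ is a covering of $G$. Let $X=J^T$, and let $D$ be the class given by Lemma \ref{lem:coverings}(3). For $y\in(E^\perp/E)\otimes k$ and $\mu\in k$,
\[
c(y)+\mu\alpha\in k\,c(E)\text{ on }J\iff c(y)-\mu\,c(D)\in k\,c(E)\text{ on }X.
\]
\end{Corollary}

\begin{proof}
Apply Proposition \ref{prop:relations} to the pair $\alpha,-c(D)$ together with the Chern classes of a basis of $E^\perp/E$. The coverings agree by Lemma \ref{lem:coverings}(3) and \eqref{eq:xi}.
\end{proof}

\section{Applications}\label{sec:applications}

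\subsection{The crystalline Torelli theorem}

Recall that the fiber classes of genus one fibrations on a K3 surface are the primitive nef classes of square zero, and that every primitive isotropic class is made nef by $\pm1$ and reflections in roots (\cite[\S3]{RS}, \cite[Ch.~8]{Hu}). Our first lemma lets us avoid quasi-elliptic fibrations.

\begin{Lemma}\label{lem:lattice}
For $1\leq r\leq9$ there is a lattice $N$ such that $N\oplus U$ is a supersingular K3 lattice of Artin invariant $r$, and such that every genus one fibration on a K3 surface with $E^\perp/E\cong N$ is elliptic.
\end{Lemma}

\begin{proof}
An even indefinite lattice splits off $U$ if its rank exceeds the length of its discriminant group by at least $3$ \cite[1.13.5]{Ni}. This suffices when $p\geq5$, since then all genus one fibrations are elliptic.

Let $p=3$. For a quasi-elliptic fibration, $\Pic^0$ of the generic fiber is killed by $p$, so $E^\perp/E$ is rationally spanned by roots. It is therefore enough to find an even negative definite lattice of rank $20$, with discriminant group $(\bZ/3)^{2r}$, that is not rationally spanned by roots. We take root lattices to be negative definite.

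Let $L$ be the orthogonal complement of $A_2$ in the unimodular lattice $D_{16}^+$. It has rank $14$, discriminant group $\bZ/3$ and root system $D_{13}$. For $r=1,2$ take $L\oplus E_6$ and $L\oplus A_2^3$. For $r\geq3$ use $E_6^*(3)$, which is even, has no roots, and has discriminant group $(\bZ/3)^5$. Take
\[
N=E_6^*(3)\oplus N'\oplus N'',\qquad N'\in\{E_6,A_2^3,E_6^*(3)\},\quad N''\in\{E_8,A_2^4,E_8(3)\}.
\]
The lengths $5+\{1,3,5\}+\{0,4,8\}$ include every even number from $6$ to $18$.
\end{proof}

\begin{Lemma}\label{lem:cones}
Let $X$ and $X'$ be supersingular K3 surfaces whose Picard lattices are identified, and let $e$ be a fiber class on $X$. The ample cones agree if and only if $e$ is a fiber class on $X'$ and the two fibrations have the same set of classes of fiber components. In that case $X$ and $X'$ have the same classes of $(-2)$-curves.
\end{Lemma}

\begin{proof}
The ample cone determines the nef classes and, through its walls, the classes of $(-2)$-curves \cite[Ch.~8]{Hu}. The classes of fiber components are $e$ and the classes of the $(-2)$-curves orthogonal to $e$. Conversely, suppose that these sets agree. An ample class $h$ on $X$ is then relatively ample on $X'$, so $h+ne$ is ample on both surfaces for $n\gg0$. Two chambers that meet are equal.
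\end{proof}

From now on we describe a marked surface by its \emph{kernel} $\ker c$. This is the image of its period under $\varphi$, which permutes the strict characteristic subspaces. By Theorem \ref{thm:ogus}(2), a marking with strict kernel is an isomorphism.

\begin{Proposition}\label{prop:points}
Given a supersingular K3 lattice, a strict characteristic subspace and a chamber, there is up to isomorphism exactly one marked surface over $k$ with that kernel and that ample cone.
\end{Proposition}

\begin{proof}
We induct on the Artin invariant $\sigma$. The case $\sigma=1$ is Theorem \ref{thm:ogus}(4). Let $\sigma\geq2$, and take $N$ from Lemma \ref{lem:lattice} with $r=\sigma-1$. Then $N\oplus U(p)$ has Artin invariant $\sigma$, so we may assume that it is the given lattice. With $V=pN^*/pN$ we have $(N\oplus U)_0=V$ and $(N\oplus U(p))_0=\tV$. By Lemma \ref{lem:linear} the given subspace is $K(b)$, with $K$ strict. By Theorem \ref{thm:ogus}(3), it is enough to prove the assertion for a single chamber.

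\smallskip
\noindent\emph{The Jacobian.} By induction there is a surface $J_0$ with Picard lattice $N\oplus U$. After applying reflections and a sign, $e$ is the fiber class $E$ of an elliptic fibration. The class $-f$ has fiber degree one, so there is a section $o$. Mark $J_0$ anew by
\begin{equation}\label{eq:markJ}
e=E,\qquad f=-(o+E),\qquad N\cong E^\perp/E\cong\langle E,o\rangle^\perp.
\end{equation}
Let $C$ be its ample cone. By induction there is a unique marked surface $J$ with kernel $K$ and ample cone $C$. By Lemma \ref{lem:cones} it too is a Jacobian elliptic surface marked as in \eqref{eq:markJ}. Let $\Sigma\subset N\oplus\bZ e$ be the set of classes of its fiber components. Since $K\subset N\otimes k$, for $y\in N\otimes k$ we have
\begin{equation}\label{eq:kerJ}
c(y)\in k\,c(E)\text{ on }J\iff y\in K.
\end{equation}

We will mark twists $(X,D)$ as in Lemma \ref{lem:coverings}(3), when $D^2=0$, by
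\begin{equation}\label{eq:markX}
e=E,\qquad f=-D,\qquad N\cong E^\perp/E\cong\langle E,D\rangle^\perp.
\end{equation}
Whenever a Jacobian surface and its twist are marked by \eqref{eq:markJ} and \eqref{eq:markX}, corresponding fiber components $\Theta$ have the same class in $N\oplus\bZ e$. Indeed, their images in $N$ agree, and the coefficients of $e$ are the equal numbers $\Theta.o$ and $\Theta.D/p$.

\smallskip
\noindent\emph{Existence.} Since $b-\varphi b\in K+\varphi K$, Lemma \ref{lem:log} shows that $\alpha=-c(b)$ lies in $\rH^1(J,\nu)$. It is orthogonal to all Chern classes, because $b\in V\otimes k$. By Lemma \ref{lem:coverings}, $\xi(\alpha)$ is a covering $(T,s)$ of $G$. We obtain a K3 surface $X=J^T$ with $E^\perp/E=N$, and a class $D$ with $D.E=p$, defined modulo $E$. Corollary \ref{cor:relations} and \eqref{eq:kerJ} give
\begin{equation}\label{eq:kerX}
c(y)-\mu\,c(D)\in k\,c(E)\text{ on }X\iff y-\mu b\in K.
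\end{equation}

In particular $c(D)=c(b')$ for some $b'\in E^\perp\otimes k$ lifting $b$. This vector lies in the radical of $E^\perp\otimes k$. Hence $D.E^\perp\subset p\bZ$, and then $D^2=D.b'=0$ in $k$. Since $D^2$ is even, it is divisible by $2p$, and there is a unique choice of $D$ in its class modulo $E$ with $D^2=0$. Every element of $E^\perp/E$ has a unique lift orthogonal to $D$. So \eqref{eq:markX} defines a marking of $X$ by $N\oplus U(p)$.

By \eqref{eq:kerX} and Lemma \ref{lem:linear}(1), the kernel of $X$ is $K(b)$. In particular the marking is an isomorphism. The set of classes of fiber components of $X$ is $\Sigma$. We take the ample cone of $X$ as our chamber.

\smallskip
\noindent\emph{Uniqueness.} Let $X_1$ be a marked surface with the same kernel and ample cone as $X$. By Lemmas \ref{lem:lattice} and \ref{lem:cones}, $e$ is the fiber class of an elliptic fibration on $X_1$ whose set of component classes is $\Sigma$. So $D_1=-f$ has degree $0$ or $p$ on each fiber component. As $D_1.E=p$, the degree $p$ occurs on exactly one component of each fiber, and this component has multiplicity one.

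By Lemmas \ref{lem:twist} and \ref{lem:coverings}(3), the pair $(X_1,D_1)$ arises from a covering $(T_1,s_1)$ on its Jacobian $J_1$. Mark $J_1$ by \eqref{eq:markJ}. Its set of component classes is $\Sigma$, so its ample cone is $C$. By Lemma \ref{lem:coverings}(1) we have $(T_1,s_1)=\xi(\alpha_1)$ for some $\alpha_1\in\rH^1(J_1,\nu)$. Since $X_1$ has kernel $K(b)$, Corollary \ref{cor:relations} and Lemma \ref{lem:linear}(1) give
\[
c(y)+\mu\alpha_1\in k\,c(E)\text{ on }J_1\iff y-\mu b\in K.
\]
Taking $\mu=0$ shows that $J_1$ has kernel $K$. By induction we may identify $J_1$ with $J$ as marked surfaces. Taking $\mu=1$ and $y=b$ then gives $\alpha_1-\alpha=\lambda\,c(E)$ for some $\lambda\in k$. Restricting to the section $o$ shows that $\lambda\in\rH^1(\mathbf P^1,\nu)=\bF_p$. Hence $\xi(\alpha_1)=\xi(\alpha)$, that is, $(T_1,s_1)\cong(T,s)$.

This gives an isomorphism $X_1\cong X$ that respects $E$ and the identification $E^\perp/E=N$, and takes $D_1$ to $D$ modulo $E$. Since $D_1^2=D^2=0$, it takes $D_1$ to $D$. By \eqref{eq:markX} it respects the markings.
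\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(K,C)\in P_\Lambda(k)$ and put $I=K\cap\Lambda_0$. By Theorem \ref{thm:ogus}(2), a $\Lambda$-marked surface with period $K$ is the same as a $\Lambda(K)$-marked surface with period $K/(I\otimes k)$. The latter subspace is strict. So Proposition \ref{prop:points} shows that $\rho^a$ is bijective on $k$-points.

Now $\rho^a$ is an \'etale morphism of algebraic spaces locally of finite type over $k$. Its diagonal is an open immersion containing every $k$-point, and so is an isomorphism. Thus $\rho^a$ is an open immersion containing every $k$-point, and is itself an isomorphism. By Proposition \ref{prop:cartesian}, so is $\trho^{\,a}$.
\end{proof}

\subsection{Good reduction}

Potentially good reduction now follows in the same way as in \cite[\S5.2]{BL}.

\begin{Corollary}
Let $p\geq3$. A K3 surface over $k((t))$ of geometric Picard number $22$ acquires, over a finite extension, a smooth proper model in algebraic spaces.
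\end{Corollary}

\begin{proof}
After a finite extension the surface has a marking. Its period extends over the valuation ring because $M_{\Lambda_0}$ is proper. The chamber at the generic point contains a chamber of the lattice at the closed point, so the point of $P_\Lambda$ extends as well. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BL} D.~Bragg and M.~Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{BO} D.~Bragg and M.~Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.

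\bibitem{Gr} A.~Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Il} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{KO} N.~Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.

\bibitem{Lie} C.~Liedtke, \emph{Supersingular K3 surfaces are unirational}, Invent. Math. \textbf{200} (2015), 979--1014; see also the erratum appended to arXiv:1304.5623.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{MM} B.~Mazur and W.~Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

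\bibitem{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{O1} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{O2} A.~Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 361--394.

\bibitem{RS} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, in Current problems in mathematics 18, Moscow, 1981, 115--207.

\bibitem{RZS} A.~N.~Rudakov, T.~Zink and I.~R.~Shafarevich, \emph{The influence of height on degenerations of algebraic surfaces of type K3}, Math. USSR-Izv. \textbf{20} (1983), 119--135.

\bibitem{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

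\end{thebibliography}

\end{document}
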